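# Heat conductivity of rarely colliding confined particles: convergent two-sided bounds and the correction to the collision frequency law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the master equation of Gaspard and Gilbert for the exchange of energy along a chain of confined, rarely colliding billiard particles, and study the ratio $A$ of its thermal conductivity to its collision frequency. This ratio was first thought to equal 1 and later shown to be smaller. We construct explicit lower bounds from polynomial flows and prove that they converge to the same limit as the variational upper bounds. The ratio can therefore be computed to any accuracy with a certified error. For cells with $n$ degrees of freedom, we show that $A$ is nondecreasing in $n$ and equals $1-(7-12\sqrt3/\pi)/(192n^2)+O(n^{-3})$. For hard discs we prove that $0.9981<A<0.9993$. No simulation or machine computation is used.

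## 1. Introduction

A mechanical theory of heat conduction has two tasks: to explain Fourier's law, and to supply the coefficient which appears in it [1]. The billiards of Bunimovich *et al.* [2] are well suited to both. Their particles are trapped in dispersing cells but can hit their neighbours, so that energy is transported while mass is not.

Gaspard and Gilbert [3] considered these systems near the critical geometry, where binary collisions become rare. Assuming local equilibrium between such collisions, they reduced the dynamics to a master equation for the cell energies. Its conductivity $\kappa$ is proportional to the binary collision frequency $\nu_{\rm b}$,

$$\kappa/l^2=A\,\nu_{\rm b},\tag{1}$$

where $l$ is the lattice spacing. They argued that $A=1$ exactly, and reported simulations agreeing with this value to four digits.

Sasada [4] showed that $A<1$, because the current is not a gradient, and expressed $A$ as an infimum over local functions, in the form due to Varadhan and Spohn [5, 6]. For hard spheres, Gaspard and Gilbert [7] computed polynomial upper bounds from this formula and extrapolated them to $1-A\simeq3.73\times10^{-4}$.

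Lower bounds are more recent. Shapira [8] formulated a Thomson principle for lattice gases, in which one maximizes over divergence-free flows. Gao used a flow with telescoping divergence for the ball–piston chain (see [9, section 5.3]). Gaspard and Gilbert [9] then developed the Thomson principle for energy exchanges and computed two-sided bounds for a model kernel which depends only on the total energy of a pair. Their systematic lower bounds do not cover the kernels of discs or spheres. Moreover, as they point out, only the upper bounds are guaranteed to converge: the Thomson principle is exact over an abstract space of flows, and local flows might fail to exhaust it.

In this paper we obtain three results for the mechanical kernels themselves. The first is that local polynomial flows do exhaust that space, so that the two families of bounds have no gap. The second is an exact formula for the leading correction to $A=1$ in cells with many degrees of freedom. The third is an enclosure of $A$ for the hard discs of [3]. All three concern the master equation, which we take as our starting point; we do not derive it from the billiard dynamics.

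The first result amounts to a version of Varadhan's characterization of closed forms [5, 10], whose usual proof rests on a spectral gap. We argue degree by degree instead, as was done with Hermite polynomials for Gaussian models by Savu [11] and by Erignoux and Simon [12]. The difficulty here is that the collision rate is unbounded, degenerate, and couples all degrees. Laguerre expansions were used in [7], and reading their indices as particles goes back to the duality of Kipnis, Marchioro and Presutti [13].

Section 2 defines the process and the bounds. Section 3 relates them to a resistor network and proves the first two results. Hard discs are treated in section 4, and section 5 concludes. Two computations are given in appendices.

## 2. Energy exchanges

### 2.1. Master equation

Cells are labelled by $a\in\mathbb Z$, and each has $n\ge2$ velocity components. Thus $n=2$ for a disc, $n=3$ for a sphere, and $n=2m$ for $m$ discs which equilibrate within their cell. We take $k_{\rm B}T=\nu_{\rm b}=l=1$. In equilibrium the components are independent centred Gaussians of variance $1/2$, and the energy $e_a$ is the sum of their squares in cell $a$. The equilibrium average is denoted by $\mathbb E$.

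Consider the bond between cells 0 and 1. Let $x,y$ be the two velocity components along the collision axis, and put

$$p=x^2,\quad q=y^2,\quad p'=e_0-p,\quad q'=e_1-q,\quad \eta=p-q .$$

A collision interchanges $p$ and $q$, and so transfers the energy $\eta$ to cell 1. We write $\nabla G$ for the resulting increment of a function $G$. The collision rate is $\sqrt{2\pi}\,(x-y)_+$, whose average over the signs of $x$ and $y$ is

$$w=\sqrt{\pi/2}\,\max(|x|,|y|).\tag{2}$$

The bond contributes $\mathbb E[w\nabla G\mid e]$ to the generator, where $e=(e_a)$, and carries the mean current $J=\mathbb E[w\eta\mid e]$. For $n=2$ this is the rescaled master equation of [3, section 3.4].

A *flow* is a function of $p,q,p',q'$ and the other energies which is odd under $p\leftrightarrow q$. For flows we set

$$\langle\theta,\omega\rangle=\tfrac12\mathbb E[\theta\omega],\qquad \|\theta\|_0^2=\langle\theta,\theta\rangle,\qquad \|\theta\|_\pm^2=\tfrac12\mathbb E[w^{\pm1}\theta^2].$$

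The norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are dual to each other, and $\langle\theta,\nabla G\rangle=-\mathbb E[\theta G]$.

These norms are explicit on polynomials. Write $\sigma=p+q$ and $|\eta|=\sigma(1-\zeta^2)$, with $0\le\zeta\le1$. In polar coordinates for $(x,y)$ one finds that $w^2=\frac\pi2\sigma(1-\zeta^2/2)$, and that the law of $(\sigma,\zeta)$ weighted by $w$ is $2\pi^{-1/2}\sqrt\sigma\,e^{-\sigma}d\sigma\,d\zeta$. Hence $\mathbb Ew=1$ and, for $j\ge1$,

$$\tfrac12\mathbb E[w\sigma^i\eta^{2j}]=\tfrac12(\tfrac32)_{i+2j}B_{2j},\qquad \tfrac12\mathbb E[w^{-1}\sigma^i\eta^{2j}]=\tfrac1\pi(\tfrac32)_{i+2j-1}I_{2j}.\tag{3}$$

Here $(\cdot)_i$ is the rising factorial, and

$$B_j=\int_0^1(1-\zeta^2)^jd\zeta,\qquad I_j=\int_0^1\frac{(1-\zeta^2)^j}{1-\zeta^2/2}\,d\zeta .$$

We have $I_0=\sqrt2\ln(1+\sqrt2)$ and $I_{j+1}=2B_j-I_j$. In particular, $\|\eta\|_+=1$.

### 2.2. Helfand moment and variational bounds

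On a ring of $N$ cells in equilibrium, let $H_t$ be the increment of the Helfand moment, that is, the sum of the signed energy transfers over all bonds up to time $t$. Define

$$A^{(N)}=\lim_{t\to\infty}\frac{\mathbb E H_t^2}{2Nt}=\inf_G\frac1N\sum_a\|\eta_a+\nabla_aG\|_+^2,\tag{4}$$

where the subscript labels the bond and $G$ ranges over square-integrable functions of the energies.

The second equality is standard [6, 9]. One writes $H_t$ as a martingale of variance $2Nt$ plus $K_t=\int_0^t\sum_aJ_a$. Time reversal makes $H_t$ and $K_t$ uncorrelated, so that $\mathbb EH_t^2=2Nt-\mathbb EK_t^2$. The spectral theorem then gives

$$\lim_{t\to\infty}\frac{\mathbb EK_t^2}{2t}=\sup_G\sum_a\big(2\mathbb E[J_aG]-\|\nabla_aG\|_+^2\big),$$

which is (4). At fixed total energy $E$ the variance rate is proportional to $E^{5/2}$, so the microcanonical ensemble yields the same limit as $N\to\infty$.

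Let $\tau$ be the lattice translation. If $f$ is a polynomial in finitely many energies, the sum $F=\sum_a\tau^af$ is formal, but $\nabla F$ is a polynomial flow. We denote the space of these flows by $\mathcal G$.

A polynomial flow $\theta$ is *admissible* if $\langle\theta,\mathcal G\rangle=0$. Expand its divergence $\mathbb E[\theta\mid e]$ in products of orthogonal polynomials. Admissibility says that the coefficients sum to zero over each translation class. It is thus a finite set of linear conditions, equivalent to $\mathbb E[\theta\mid e]=\chi-\tau\chi$ with $\chi$ a polynomial.

We define

$$A_M^+=\min_f\|\eta+\nabla F\|_+^2,\qquad A_M^-=\max_\theta\big(2\langle\theta,\eta\rangle-\|\theta\|_-^2\big).\tag{5}$$

Here $f$ has degree at most $M$ in $e_1,\dots,e_M$, and $\theta$ is admissible, has degree at most $M$, and involves only the cells $-M<a\le M$. Both problems are quadratic and finite-dimensional. By (3), $A_M^+$ is rational and $A_M^-/\pi$ belongs to $\mathbb Q(I_0)$.

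**Theorem 1.** *For every $n\ge2$,*

$$A_M^-\le A^{(N)}\le A_M^+\quad(N>2M),\qquad \lim_{M\to\infty}(A_M^+-A_M^-)=0 .$$

*Hence $A_n=\lim_{N\to\infty}A^{(N)}$ exists and is the common limit of the two monotone sequences (5).*

The upper inequality follows by taking $G=F$ in (4). For the lower one, apply $\|\omega\|_+^2\ge2\langle\theta,\omega\rangle-\|\theta\|_-^2$ on each bond. The terms containing $G$ cancel, because the divergences telescope around the ring. The same argument places Sasada's infimum over local functions between $A_M^-$ and $A_M^+$, so it too equals $A_n$. The convergence is proved in section 3.2.

## 3. Kinetic theory

### 3.1. From the master equation to a resistor network

Put $k=n/2$ and $k'=k-1/2$, and introduce the Laguerre polynomials

$$\ell_i=L_i^{(k-1)},\qquad \ell_i'=L_i^{(k'-1)},\qquad h_i=L_i^{(-1/2)} .$$

They are orthogonal for the laws of $e_a$, $p'$ and $p$ respectively. In each case the generating function, with parameter $z$, is the density of the law at temperature $1-z$ relative to the law at temperature 1. Also,

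$$\ell_m(p+p')=\sum_ih_i(p)\,\ell'_{m-i}(p').$$

We regard a multi-index $\mathbf m=(m_a)$ as a configuration of $|\mathbf m|=\sum_am_a$ quanta, and write $\mathbf m!=\prod_am_a!$. The symbol $(i,j)$ denotes $i$ quanta in cell 0 and $j$ in cell 1. Up to a constant, every $F$ as above has the form $\sum_{\mathbf m}F_{\mathbf m}\prod_a\ell_{m_a}(e_a)$. Its coefficients are translation invariant and vanish outside finitely many translation classes.

The functions

$$S_{\mathbf m}=\ell'_{m_0}(p')\,\ell'_{m_1}(q')\prod_{a\ne0,1}\ell_{m_a}(e_a)$$

are mutually orthogonal, independent of $(p,q)$, and unchanged by the collision. Their squared norms are

$$g_{\mathbf m}=\frac{(k')_{m_0}(k')_{m_1}}{\mathbf m!}\prod_{a\ne0,1}(k)_{m_a}.$$

The addition formula gives $\nabla F=\sum_{\mathbf m}S_{\mathbf m}\omega_{\mathbf m}$, where

$$\omega_{\mathbf m}=\sum_{i,j}F_{\mathbf m+(i,j)}\nabla[h_i(p)h_j(q)],\qquad \|\nabla F\|_+^2=\sum_{\mathbf m}g_{\mathbf m}\|\omega_{\mathbf m}\|_+^2.\tag{6}$$

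Now consider the graph whose vertices are the configurations modulo translation. It has one edge for each $\mathbf m$, joining $\mathbf m+(0,1)$ to $\mathbf m+(1,0)$. We regard $g_{\mathbf m}$ as the conductance of this edge, and

$$u_{\mathbf m}=F_{\mathbf m+(1,0)}-F_{\mathbf m+(0,1)}$$

as the voltage across it.

If the two cells have temperatures $T_0$ and $T_1$, the mean of $w\eta$ is

$$(T_0-T_1)\sqrt{(T_0+T_1)/2}.\tag{7}$$

To see this, replace $w$ by $\sqrt{\pi/2}\,|x-y|$, write $\eta=(x-y)(x+y)$, and regress $x+y$ on $x-y$. Define the numbers $c_{ij}$ by

$$\sqrt{1-(z_0+z_1)/2}=\sum_{i,j}c_{ij}z_0^iz_1^j .$$

Then $c_{00}=1$, and the other coefficients are negative and sum to $-1$. Setting $T_0=1-z_0$ and $T_1=1-z_1$ in (7) gives $\langle w\eta,\nabla[h_ih_j]\rangle=c_{i-1,j}-c_{i,j-1}$. Since $\eta=\nabla h_1(p)$ and $\langle\eta,\eta\rangle=1/2$, we obtain

$$\langle\eta,\omega_{\mathbf m}\rangle=\tfrac12u_{\mathbf m},\qquad\langle w\eta,\omega_{\mathbf m}\rangle=\sum_{i,j}c_{ij}u_{\mathbf m+(i,j)}.\tag{8}$$

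The Cauchy–Schwarz inequality turns these into two lower bounds,

$$\|\omega_{\mathbf m}\|_+^2\ge\gamma\,u_{\mathbf m}^2,\qquad \|\omega_{\mathbf m}\|_+^2\ge\Big(\sum_{i,j}c_{ij}u_{\mathbf m+(i,j)}\Big)^2,\tag{9}$$

with $\gamma=1/(4\|\eta\|_-^2)=\pi/(6I_2)>0.903$.

Finally, expanding the square in (5) and optimizing the amplitude of $F$ gives

$$1-\lim_{M\to\infty}A_M^+=\sup_F\frac{\Lambda(F)^2}{\|\nabla F\|_+^2},\qquad \Lambda(F)=\langle w\eta,\nabla F\rangle=\sum_{i,j}c_{ij}u_{(i,j)}.\tag{10}$$

### 3.2. Convergence of the bounds

Let $\omega_*$ be the component of $\eta$ orthogonal to $\mathcal G$ for the norm $\|\cdot\|_+$, and put $\theta_*=w\omega_*$. Then $\langle\theta_*,\mathcal G\rangle=0$ and

$$2\langle\theta_*,\eta\rangle-\|\theta_*\|_-^2=\|\omega_*\|_+^2=\lim_{M\to\infty} A_M^+ .$$

Theorem 1 therefore follows from the next statement.

**Proposition.** *Every flow $\theta$ with $\|\theta\|_-<\infty$ and $\langle\theta,\mathcal G\rangle=0$ is a limit of admissible polynomial flows in the norm $\|\cdot\|_-$.*

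*Step 1: fixed degree, without the weight.* Let $\mathcal H_d$ be the space of flows in the $L^2$-closed span of the products $h_i(p)h_j(q)S_{\mathbf m}$ with $i+j+|\mathbf m|=d$. Let $\mathcal G_d$ and $\mathcal Z_d$ consist of the elements of $\mathcal G$ and of the admissible flows which lie in $\mathcal H_d$. By (6), $\mathcal G$ is the direct sum of the $\mathcal G_d$. We claim that

$$\mathcal H_d=\overline{\mathcal G_d}\oplus\overline{\mathcal Z_d}\quad\text{for the norm }\|\cdot\|_0.\tag{11}$$

The two summands are orthogonal. It suffices to show that any $\omega\in\mathcal H_d$ orthogonal to $\mathcal Z_d$ lies in $\overline{\mathcal G_d}$.

Fixing the quanta outside the bond splits $\mathcal H_d$ into orthogonal finite-dimensional blocks. If $\mu$ quanta remain for the bond, the block contains the gradients

$$\prod_{a\ne0,1}\ell_{m_a}(e_a)\ \nabla\sum_{i=0}^\mu f_i\,\ell_i(e_0)\ell_{\mu-i}(e_1).$$

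A flow in the block which is orthogonal to these gradients is admissible. Hence the component of $\omega$ in each block is such a gradient.

This gradient vanishes when the $f_i$ are all equal. It therefore depends only on the differences $f_{i+1}-f_i$, and by (8) it determines them. We again call these differences $u_{\mathbf m}$, so that

$$u_{\mathbf m}=2\langle\eta S_{\mathbf m},\omega\rangle/g_{\mathbf m},\qquad|\mathbf m|=d-1 .$$

For fixed $d$ there are finitely many kinds of blocks. Thus $\|\omega\|_0^2$ and $\sum u_{\mathbf m}^2$ are equivalent norms on such flows.

For a closed path in the graph, the sum of $\pm\eta S_{\mathbf m}/g_{\mathbf m}$ over its oriented edges is admissible, by (8). So the sum of $u$ along every closed path vanishes, and $u$ is the voltage of a translation-invariant potential $\Phi$. For $d=1$ this gives $\omega=0$.

For $d\ge2$, regard $\Phi$ as a symmetric function of the positions of the $d$ quanta. It is then a function on $\mathbb Z^d/\mathbb Z(1,\dots,1)\cong\mathbb Z^{d-1}$. With $\mathbf 1_i$ the unit vectors of $\mathbb Z^d$, its Dirichlet sum is

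$$\mathcal D(\Phi)=\sum_{i=1}^d\sum_X[\Phi(X+\mathbf 1_i)-\Phi(X)]^2=d!\sum_{|\mathbf m|=d-1}\frac{u_{\mathbf m}^2}{\mathbf m!}<\infty.\tag{12}$$

Finitely supported functions are dense for this seminorm. Indeed, a function with finite Dirichlet sum which is orthogonal to them is harmonic. Its differences are then harmonic and square summable, so they vanish by the maximum principle. Symmetrizing finitely supported approximations of $\Phi$ gives elements of $\mathcal G_d$ which converge to $\omega$. This proves (11).

*Step 2: comparison of norms.* For $\omega\in\mathcal H_d$,

$$\|\omega\|_\pm\le C(d+1)^2\|\omega\|_0.\tag{13}$$

Let $\hat h_i$ be the normalized polynomials. The three-term recurrence gives $\mathbb E[\sigma\hat h_i(p)^2\hat h_j(q)^2]=2i+2j+1$, which bounds $\mathbb E[w\hat h_i^2\hat h_j^2]$ by $C\sqrt{d+1}$. Next, $\hat h_i(x^2)$ is a normalized Hermite polynomial, so $\hat h_i(p)^2\le e^p$ [14]. Since $1/w$ is integrable near the origin of the $(x,y)$ plane and bounded away from it, $\mathbb E[w^{-1}\hat h_i^2\hat h_j^2]\le C$. Expanding $\omega$ over the at most $(d+1)^2$ pairs $(i,j)$ gives (13).

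By duality, the orthogonal projection $\Pi_d$ onto $\mathcal H_d$ extends to all flows with $\|\theta\|_-<\infty$. It satisfies $\|\Pi_d\theta\|_-\le C(d+1)^4\|\theta\|_-$.

*Step 3: summation over degrees.* For $t<1$, the series $U_t=\sum_dt^d\Pi_d$ thus converges in operator norm. On polynomials it is Mehler's operator: it averages over the substitution $v\mapsto\sqrt t\,v+\sqrt{1-t}\,v'$, where $v$ stands for all the velocities and $v'$ is an independent copy.

Let $Z$ be an isotropic planar Gaussian vector with mean $b$ and any variance. On the disc $|Z|<|b|/2$ its density is at most $C|b|^{-2}$. Splitting the expectation at that circle gives $\mathbb E|Z|^{-1}\le C/|b|$. Since $w$ is comparable to $|(x,y)|$, it follows that

$$w\,U_t(1/w)\le C\qquad(\tfrac12\le t<1).$$

By Cauchy–Schwarz,

$$w\,|U_t\omega|^2\le w\,U_t(1/w)\,U_t(w\omega^2)\le C\,U_t(w\omega^2).$$

Averaging shows that the operators $U_t$ are uniformly bounded for $\|\cdot\|_+$. As they are symmetric, they are also uniformly bounded for $\|\cdot\|_-$. Polynomials are dense for this norm, because the weighted measure has exponential moments. Hence $U_t\theta\to\theta$ as $t\to1$, for every $\theta$ with $\|\theta\|_-<\infty$.

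Suppose now that $\langle\theta,\mathcal G\rangle=0$. Then $\Pi_d\theta$ is orthogonal to $\mathcal G_d$. By (11) and (13), it is a limit of admissible flows for $\|\cdot\|_-$. The same then holds for $U_t\theta$, and finally for $\theta$. This proves the proposition and Theorem 1. ∎

*Remark.* The argument also applies to the model of [9], in which $s=e_0+e_1$ is redistributed uniformly at rate $w=\sqrt s$. One takes as flows the functions with zero mean given $s$ and the other cells, and lets $\nabla G$ be the conditional mean of $G$ minus $G$. The blocks are again finite-dimensional and described by the voltages $u$. Steps 2 and 3 apply with $w$ the length of a Gaussian vector in $\mathbb R^4$.

### 3.3. Cells with many degrees of freedom

**Theorem 2.** *The ratio $A_n$ is nondecreasing in $n$, and*

$$A_n=1-\frac{7-12\sqrt3/\pi}{192\,n^2}+O(n^{-3}).\tag{14}$$

*Proof.* As functions of the coefficients $F_{\mathbf m}$, neither $\Lambda$ nor $\omega_{\mathbf m}$ depends on $n$. Every $g_{\mathbf m}$ is nondecreasing in $n$. Monotonicity follows from (6) and (10).

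Translation invariance gives

$$\sum_{i+j=\mu}u_{(i,j)}=F_{(\mu+1,0)}-F_{(0,\mu+1)}=0 .$$

Since $c_{10}=c_{01}$, $c_{20}=c_{02}=-1/32$ and $c_{11}=-1/16$, it follows that

$$\Lambda=-\frac{u_{(1,1)}}{32}+\sum_{i+j\ge3}c_{ij}u_{(i,j)}.\tag{15}$$

The leading term involves three quanta. Put

$$\mathcal E=\sum_{|\mathbf m|=2}\frac{u_{\mathbf m}^2}{\mathbf m!},\qquad\mathcal R=\sup_F\frac{u_{(1,1)}^2}{\mathcal E}.$$

For $d=3$, the lattice in (12) is the triangular lattice with unit resistors, and $\mathcal D=6\mathcal E$. Moreover,

$$3u_{(1,1)}=\sum_{i=1}^3[\Phi(\mathbf 1_i)-\Phi(-\mathbf 1_i)].$$

This functional and $\mathcal D$ are invariant under permutations, so the symmetry constraint on $\Phi$ does not affect the supremum. Hence $\sup(3u_{(1,1)})^2/\mathcal D$ is the power dissipated when unit currents of alternating signs enter at the six neighbours of a site.

The resistances of the triangular lattice at distances $1$, $\sqrt3$ and $2$ are [15]

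$$R_1=\frac13,\qquad R_{\sqrt3}=\frac{2\sqrt3}\pi-\frac23,\qquad R_2=\frac83-\frac{4\sqrt3}\pi .$$

The power is $6R_1-6R_{\sqrt3}+3R_2$, whence

$$\mathcal R=\tfrac23\big(14-24\sqrt3/\pi\big).\tag{16}$$

To bound $1-A_n$ from below, take $F$ with three quanta only. For $|\mathbf m|=2$ we have $\omega_{\mathbf m}=u_{\mathbf m}\eta$ and $g_{\mathbf m}=k^2[1+O(1/k)]/\mathbf m!$. For $|\mathbf m|\le1$ we have $g_{\mathbf m}\le k$, and $\omega_{\mathbf m}$ is a fixed combination of the voltages $u_{\mathbf m+(i,j)}$ with $|\mathbf m|+i+j=2$. Thus $\|\nabla F\|_+^2=k^2[1+O(1/k)]\,\mathcal E$ uniformly in $F$, and

$$1-A_n\ge\frac{\mathcal R}{1024k^2}-O(k^{-3}).$$

For the opposite bound, let $n\ge3$ and let $F$ be arbitrary. Define $\alpha,\beta\ge0$ by

$$\alpha^2=\sum_{|\mathbf m|=2}g_{\mathbf m}\Big(\sum_{i,j}c_{ij}u_{\mathbf m+(i,j)}\Big)^2,\qquad\beta^2=\sum_{|\mathbf m|\ge3}g_{\mathbf m}u_{\mathbf m}^2 .$$

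By (6) and (9), $\alpha^2+\gamma\beta^2\le\|\nabla F\|_+^2$.

As $k'\ge1$, adding a quantum never decreases $g_{\mathbf m}$. For $|\mathbf m|=2$ and $(i,j)\ne(0,0)$, we therefore have

$$g_{\mathbf m}\ge k'^2/\mathbf m!,\qquad g_{\mathbf m+(i,j)}\ge(k'/3)\,g_{\mathbf m}.$$

Likewise $g_{(i,j)}\ge k'^3/6$ for $i+j\ge3$. The $|c_{ij}|$ with $(i,j)\ne(0,0)$ sum to 1, so Minkowski's inequality gives

$$k'\sqrt{\mathcal E}\le\alpha+(3/k')^{1/2}\beta,\qquad\Big|\sum_{i+j\ge3}c_{ij}u_{(i,j)}\Big|\le(6/k'^3)^{1/2}\beta .$$

Inserting these in (15) yields $|\Lambda|\le\sqrt{\mathcal R}\,\alpha/(32k')+Ck'^{-3/2}\beta$. By Cauchy–Schwarz,

$$1-A_n\le\frac{\mathcal R}{1024k'^2}+O(k^{-3}).$$

With (16) and $k=n/2$, the two bounds give (14). ∎

## 4. Hard discs

We now take $n=2$.

**Theorem 3.** *For the master equation of [3],*

$$0.9981<A_2<0.9993 .$$

### 4.1. Upper bound

Let $\phi=\ell_2+\frac12\ell_3$, and use in (10) the truncations of

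$$F=\sum_a\sum_{r\ge1}2^{1-r}\big[\phi(e_a)\ell_1(e_{a+r})-\ell_1(e_a)\phi(e_{a+r})\big].\tag{17}$$

Appendix A shows that $\Lambda=-5/64$ and $\|\nabla F\|_+^2=106667/12288$. Therefore

$$1-A_2\ge\frac{75}{106667}>7\times10^{-4}.$$

### 4.2. Lower bound

We must bound $\Lambda(F)$ for every $F$. Let

$$G=\sum_{i,j}F_{(i,j)}\ell_i(e_0)\ell_j(e_1),$$

so that $\Lambda=-\mathbb E[JG]$. The sum (6) splits as $\|\nabla F\|_+^2=\|\nabla G\|_+^2+V^2$, where $V^2$ collects the $\mathbf m$ with a quantum outside the bond.

Put $s=e_0+e_1$ and $\xi=(e_0-e_1)/s$. These variables are independent, $\xi$ is uniform on $[-1,1]$, and $\mathbb Es^b=\Gamma(b+2)$. Since $F_{(i,0)}=F_{(0,i)}$, we may subtract from $J$ any difference $\chi(e_0)-\chi(e_1)$ without changing $\mathbb E[JG]$. For $\chi(e)=8e^{3/2}/(9\sqrt\pi)$, appendix B gives

$$J-\chi(e_0)+\chi(e_1)=\frac{16}{297\sqrt\pi}\,s^{3/2}P_3(\xi)+J_>,\qquad\mathbb E\big[s^{-1/2}J_>^2\big]<3.41\times10^{-6}.\tag{18}$$

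Here $P_i$ is the Legendre polynomial, and $J_>$ is odd in $\xi$. We use three estimates.

*(i) The remainder.* The rate density for an energy transfer is $\sqrt{2/\pi^3}\,K/\sqrt\epsilon$ [3, appendix A]. In this formula $K\ge\pi/2$ is a complete elliptic integral, and $\epsilon\le s$ is one of the cell energies before or after the collision. The density is thus at least $(2\pi s)^{-1/2}$, which implies

$$\|\nabla G\|_+^2\ge(2\pi)^{-1/2}\,\mathbb E\big[\sqrt s\,\mathrm{Var}(G\mid s)\big].$$

With (18), this gives $|\mathbb E[J_>G]|\le0.003\,\|\nabla G\|_+$.

*(ii) A flow on the bond.* For discs, exchanging $(p,q)$ with $(p',q')$ preserves the measure and both energies, and reverses the post-collisional value of $\xi$. So any function $f(s,\xi)$ which is odd in $\xi$ satisfies $\mathbb E[fG]=\langle\nabla f,\nabla G\rangle$. Taking $f=\psi(s)P_3(\xi)$, we get

$$\big(\mathbb E[\psi P_3G]\big)^2\le\Gamma_3\,\mathbb E[s^{-1/2}\psi^2]\,\|\nabla G\|_+^2,\qquad\Gamma_3=\tfrac12\mathbb E\big[\sqrt s\,(\nabla P_3)^2/w\big]<0.1814.\tag{19}$$

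The constant is computed in appendix B.

*(iii) A flow through neighbouring bonds.* By (B.1), $\mathbb E[s^3P_3G]=18\,(F_{(2,1)}-F_{(1,2)})$. List the positions of three quanta in braces. The vertex $\{0,0,1\}$ is joined to $\{0,1,2\}\equiv\{-1,0,1\}$ by an edge of conductance $1/2$. It is also joined to it through $\{0,0,2\}$, by edges of conductances $1$ and $1/2$. The combined resistance is $6/5$.

The mirror images of these three edges join $\{0,1,1\}$ to $\{0,1,2\}$. All six edges are distinct and have a quantum outside the bond. By (9),

$$\big(\mathbb E[s^3P_3G]\big)^2\le18^2\,\frac{12}{5\gamma}\,V^2<862\,V^2.\tag{20}$$

Now write $s^{3/2}=\psi+0.018\,s^3$. Then

$$\mathbb E[s^{-1/2}\psi^2]=\Gamma(\tfrac92)-0.036\,\Gamma(6)+0.018^2\,\Gamma(\tfrac{15}2)<7.919 .$$

Combining (19) and (20) by Cauchy–Schwarz,

$$\big(\mathbb E[s^{3/2}P_3G]\big)^2\le\big(0.1814\times7.919+862\times0.018^2\big)\|\nabla F\|_+^2\le1.716\,\|\nabla F\|_+^2 .$$

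Since $16\sqrt{1.716}/(297\sqrt\pi)<0.0399$, adding estimate (i) gives $|\Lambda|\le0.0429\,\|\nabla F\|_+$. Hence $1-A_2<1.85\times10^{-3}$, which completes the proof. ∎

## 5. Conclusions

The coefficient $A$ in the law $\kappa=A\,l^2\nu_{\rm b}$ has the following properties for the master equation of confined particles.

1. It is the common limit of explicit upper and lower bounds, each obtained from a finite linear system. Increasing $M$ until they meet within a given tolerance computes $A$ with a certified error. This settles, for polynomial flows, the convergence question raised in [9].

2. It is nondecreasing in the number $n$ of degrees of freedom per cell. The value $A=1$ proposed in [3] is recovered as $n\to\infty$, with the correction $-(7-12\sqrt3/\pi)/(192n^2)\simeq-0.0020003/n^2$.

3. For hard discs it lies between $0.9981$ and $0.9993$. The four-digit agreement with 1 reported in [3] is therefore excluded. On the other hand, by monotonicity, $\kappa=l^2\nu_{\rm b}$ holds to within $0.19\%$ for every $n\ge2$.

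We have not obtained a rate of convergence in Theorem 1. The bounds on the small quantity $1-A_2$ differ by a factor of about 2.6, which solving (5) by machine for large enough $M$ would reduce. Transferring these results to the billiard requires the separation of time scales assumed in [3].

## Appendix A. Computation of the upper bound

Write $\nabla[h_i(p)h_j(q)]=\eta\,Q_{ij}$, so that $Q_{ji}=-Q_{ij}$. With $\varpi=pq=(\sigma^2-\eta^2)/4$,

$$Q_{10}=1,\qquad Q_{20}=\tfrac12(3-\sigma),\qquad Q_{30}=\tfrac16\big(\sigma^2-\varpi-\tfrac{15}2\sigma+\tfrac{45}4\big),$$

$$Q_{21}=\tfrac12\big(\varpi-\tfrac12\sigma+\tfrac34\big),\qquad Q_{31}=\tfrac16\big[\tfrac12\sigma^2-\tfrac{15}4\sigma+\tfrac{15}4+\varpi(7-\sigma)\big].$$

Put $\overline Q=\frac12\mathbb E[w\eta^2Q]$. By (3),

$$\overline{\sigma^i}=(\tfrac72)_i,\qquad\overline{\varpi\sigma^i}=\tfrac5{84}(\tfrac72)_{i+2},\qquad\overline{\varpi^2\sigma^i}=\tfrac{347}{48048}(\tfrac72)_{i+4}.$$

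In units of $1/4096$, the averages we need are

$$\overline{Q_{20}}=-1024,\qquad\overline{Q_{21}}=-128,\qquad\overline{Q_{31}}=-64,$$

$$\overline{Q_{20}^2}=3840,\qquad\overline{Q_{30}^2}=3780,\qquad\overline{Q_{21}^2}=2244,\qquad\overline{Q_{31}^2}=2055,$$

$$\overline{Q_{20}Q_{30}}=-1120,\qquad\overline{Q_{20}Q_{21}}=-96,\qquad\overline{Q_{30}Q_{21}}=-60,\qquad\overline{Q_{21}Q_{31}}=-390 .$$

For the function (17), $\Lambda=\overline{2Q_{21}+Q_{31}}=-5/64$. The terms of (6) supported on the bond are as follows.

| $\mathbf m$ | $g_{\mathbf m}$ | $\pm\,\omega_{\mathbf m}/\eta$ | total $\times\,4096$ |
|---|---|---|---|
| $(0,0)$ | $1$ | $2Q_{21}+Q_{31}$ | 9471 |
| $(1,0),(0,1)$ | $1/2$ | $Q_{20}+\frac12(Q_{30}+Q_{21})$ | 4100 |
| $(1,1)$ | $1/4$ | $2+Q_{20}$ | 4032 |
| $(2,0),(0,2)$ | $3/8$ | $1$ | 3072 |
| $(2,1),(1,2)$ | $3/16$ | $1/2$ | 384 |
| $(3,0),(0,3)$ | $5/16$ | $1/2$ | 640 |

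Their sum is $21699/4096$.

A cell at distance $r$ from the bond couples to the two ends with weights $\lambda=2^{1-r}$ and $\lambda'=\lambda/2$. Since $\phi$ is orthogonal to $\ell_1$ and $\mathbb E\phi^2=5/4$, this cell contributes

$$(\lambda-\lambda')^2\Big[\tfrac54+\overline{(Q_{20}+\tfrac12Q_{30})^2}\Big]+(\lambda^2+\lambda'^2)\Big[\tfrac12\overline{(1+\tfrac12Q_{20})^2}+\tfrac3{32}\Big].$$

The brackets equal $8785/4096$ and $2400/4096$. Summing over $r\ge1$ on both sides of the bond,

$$\|\nabla F\|_+^2=\frac{21699+\frac23(8785+5\times2400)}{4096}=\frac{106667}{12288}.$$

## Appendix B. Legendre expansion of the current

The polynomial $s^iP_i(\xi)$ is orthogonal to all polynomials in $e_0,e_1$ of lower degree. Comparing the terms of highest degree gives

$$s^iP_i(\xi)=i!\sum_{j=0}^i(-1)^j\binom ij\ell_j(e_0)\ell_{i-j}(e_1).\tag{B.1}$$

By homogeneity and antisymmetry, the left side of (18) has the form $s^{3/2}\sum_{i\ \rm odd}\rho_iP_i(\xi)$. Let $i=2\mu+1$ and $b_\mu=4^{-\mu}\binom{2\mu}\mu$. We use (B.1), equation (7), the mean $\frac23T^{3/2}$ of $\chi$ at temperature $T$, and the identity

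$$\sum_j(-1)^j\binom ij\binom{i-1}j=(-1)^\mu\binom{2\mu}\mu .$$

They give

$$\mathbb E[Js^iP_i]=2\,i!\binom{1/2}{2\mu}(-1)^\mu b_\mu,\qquad\mathbb E\big[(\chi(e_0)-\chi(e_1))s^iP_i\big]=\frac{2\,i!}{i}\binom{1/2}{2\mu}.$$

Dividing the difference by $\Gamma(i+\frac72)/(2i+1)$, we find

$$\sqrt\pi\,\rho_i=\frac{32\,[1-(-1)^\mu\,i\,b_\mu]}{(2i-3)(2i-1)(2i+3)(2i+5)}.$$

For $i=1,3,5,7$ this equals $0$, $16/297$, $-4/1755$ and $6/2717$.

For $i\ge9$, the denominator exceeds $16i^4$ and $1/i+b_\mu<0.39$, so $\sqrt\pi\,|\rho_i|<0.78\,i^{-3}$. Consequently,

$$\pi\sum_{i\ge5}\frac{\rho_i^2}{2i+1}<(4.73+3.26+1.12)\times10^{-7}<9.2\times10^{-7}.$$

Multiplying by $\Gamma(\frac92)/\pi$ gives the bound in (18).

To compute $\Gamma_3$, put $X=\eta/s$ and $Y=(p'-q')/s$. The collision changes $\xi=Y+X$ into $Y-X$, so that

$$\nabla P_3=-X(5X^2+15Y^2-3).$$

The ratio $\lambda=\sigma/s$ is uniform on $[0,1]$, and $|X|=\lambda(1-\zeta^2)$. Given $\lambda$, the variable $Y$ is independent of $X$, and the means of $Y^2$ and $Y^4$ are $\frac12(1-\lambda)^2$ and $\frac38(1-\lambda)^4$. The weight $\sqrt s/(2w)$ turns the law of $(\lambda,\zeta)$ into

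$$\frac2{\pi^{3/2}}\,\frac{d\lambda\,d\zeta}{\sqrt\lambda\,(1-\zeta^2/2)}.$$

Integration gives

$$\Gamma_3=\frac2{\pi^{3/2}}\Big(\frac{50}{13}I_6-\frac{820}{143}I_4+\frac{13778}{5005}I_2\Big)=0.18135\ldots,$$

where $I_2=0.579783\ldots$, $I_4=0.427402\ldots$ and $I_6=0.353521\ldots$.
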